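# A one-page proof of the plunge-region estimate for time–frequency localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Israel proved that the eigenvalues of the time–frequency localization operator with time–bandwidth product $D$ fall from $1-\varepsilon$ to $\varepsilon$ within a polylogarithmic window around the index $D$. We give a short proof from first principles, with the smaller half-width $2\lceil\log_4D\rceil\lceil\log_9(1/\varepsilon)\rceil+3$. It uses only the orthonormal basis of sinc functions, one explicit rational function, and the min–max principle. With Zolotarev's rational function instead, the same proof gives the sharp Landau–Widom constant $1/\pi^2$ on each side of the window.

## 1. Introduction

Let $D>0$ and $I=[-D/2,D/2]$. On $L^2(\mathbb R)$, let $R$ be multiplication by $\mathbf 1_I$. Let $P$ be the orthogonal projection onto

$$H=\{f\in L^2(\mathbb R):\ \operatorname{supp}\widehat f\subset[-\tfrac12,\tfrac12]\},\qquad \widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx .$$

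The operator $T=RPR$ is compact and satisfies $0\le T\le1$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its positive eigenvalues. Logarithms without a subscript are natural. The main theorem of [Is] is the following.

**Theorem A (Israel).** *For each $\eta\in(0,\frac12]$ there is $A_\eta\geq 1$ such that, for all $D\ge2$ and $\varepsilon\in(0,\frac12)$,*

$$\{k:\varepsilon<\lambda_k<1-\varepsilon\}\subset[D-K,D+K],\qquad K=A_\eta\Big(\log\frac{\log D}{\varepsilon}\Big)^{1+\eta}\log\frac D\varepsilon .$$

### Previous results and proofs

Let $N$ be the number of eigenvalues in $(\varepsilon,1-\varepsilon)$. Landau and Widom [LW] proved that, for fixed $a\in(0,1)$ and $D\to\infty$,

$$\#\{k:\lambda_k>a\}=D+\frac1{\pi^2}\log\frac{1-a}{a}\,\log D+o(\log D).\tag{1}$$

The following bounds are uniform in $\varepsilon$.

- **Israel [Is]** bounds $N$ using a local cosine basis, built from Gevrey cutoffs on a Whitney decomposition of $I$.

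- **Karnik, Romberg and Davenport [KRD]** prove
  $$N\le\frac2{\pi^2}\log(50D+25)\log\frac5{\varepsilon(1-\varepsilon)}+7 .$$
  They treat the discrete prolate matrix first, combining Zolotarev numbers with polynomial approximation of the sinc function. They then pass to the continuous limit.

- **Kulikov and Dam Larsen [KD]** prove $N\lesssim\log(1/\varepsilon)\log\big(\alpha D/\log(1/\varepsilon)\big)$ for $\alpha^{-D}<\varepsilon<\frac12$, where $\alpha$ is a constant. They write $T-T^2=X^*X$ with $X=(1-R)PR$ and cut $X$ along a Whitney decomposition. They prove one singular value estimate for the separated pieces and another for the boundary layer. They reassemble the pieces using the subadditivity of Schatten quasi-norms.

- **Azimifard [Az]** gives a direct one-dimensional version of that argument, with explicit constants. It uses Chebyshev approximation of a Hankel kernel on the dyadic pieces and Taylor approximation on the boundary layer.

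- **Kulikov [Ku]** finds the order of $\log(1-\lambda_k)$ for $k<D-\log^2D$ and large $D$. His lower bound on $\lambda_k$ applies min–max to an almost biorthogonal system, built on a dyadic union of arithmetic progressions.

The simplest earlier route to Theorem A that I know is to specialize [KD] or [Az], which treat more general sets, to a pair of intervals. A bound on $N$ does not say where the window lies. That requires a further result, such as Landau's theorem [La] that $\lambda_k$ crosses $\frac12$ at $k=D+O(1)$, which Israel also quotes.

### What is new

We prove directly that

$$\lambda_k\ge1-\varepsilon\quad\text{for }k\le D-K,\qquad\qquad \lambda_k\le\varepsilon\quad\text{for }k\ge D+K.\tag{2}$$

**Theorem 1.** *For $D\ge2$ and $\varepsilon\in(0,\frac12)$, statement (2) holds with*

$$K=K_0:=2\lceil\log_4D\rceil\,\lceil\log_9(1/\varepsilon)\rceil+3 .$$

*Consequently Theorem A holds with $A_\eta=66$ for every $\eta\in(0,\frac12]$.*

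The order $\log D\,\log(1/\varepsilon)$ is known from [KRD]. The contribution here is the proof. It does not decompose the operator or approximate a kernel, and it has no boundary-layer estimate, Schatten norms or passage from a discrete model. It does not use Landau's theorem, because one dimension count gives both the width and the position of the window. Its only prerequisites are Plancherel's theorem, Fourier series and the min–max principle.

The idea is as follows. About $D$ of the integer translates of the sinc function are centred in $I$. They decay too slowly to be well concentrated there, as noted in [Ku]. However, their tails all have the form $\pm\sin(\pi x)/(\pi(x-n))$, so a few linear conditions on the coefficients make the tails cancel. The same is true of the translates centred outside $I$.

The ingredients have precedents. Applying min–max to subspaces defined by samples goes back to Landau [La]. The algebraic identity in Lemma 2 is the one behind the Beckermann–Townsend bound for Cauchy-like matrices [BT, Theorem 2.1], a method first brought to this problem in [KRD]. The product in Lemma 3 is of the type used by Newman [Ne]. The new step is to apply that identity to the sampling expansion rather than to $T-T^2$. The two sets in the Cauchy kernel can then be separated just by discarding a few basis vectors.

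Section 2 proves (2) with $K=K_0$, and Section 3 compares $K_0$ with Israel's $K$. Section 4 gives a sharper bound, which is not needed for Theorem A.

## 2. The proof

Write $\|f\|_E$ for the norm in $L^2(E)$, and $\|f\|=\|f\|_{\mathbb R}$. The functions

$$e_n(x)=\int_{-1/2}^{1/2}e^{2\pi i(x-n)\xi}\,d\xi=\frac{(-1)^n\sin\pi x}{\pi(x-n)},\qquad n\in\mathbb Z,$$

form an orthonormal basis of $H$, since their Fourier transforms are the Fourier basis of $L^2[-\frac12,\frac12]$. For $S\subset\mathbb Z$, let $H_S$ be the closed span of $\{e_n:n\in S\}$.

The operators $T=(RP)(RP)^*$ and $PRP=(RP)^*(RP)$ have the same positive eigenvalues, and $\langle PRPf,f\rangle=\|f\|_I^2$ for $f\in H$. The min–max principle therefore gives:

- **(a)** If $\|f\|_I^2\le\varepsilon\|f\|^2$ on a closed subspace of $H$ of codimension less than $k$, then $\lambda_k\le\varepsilon$.
- **(b)** If $\|f\|_{\mathbb R\setminus I}^2\le\varepsilon\|f\|^2$ on a subspace of $H$ of dimension at least $k$, then $\lambda_k\ge1-\varepsilon$.

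A rational function has *degree at most $d$* if it equals $p/q$ for coprime polynomials $p,q$ of degree at most $d$. Its modulus at a pole is $\infty$.

**Lemma 2.** *Let $E\subset\mathbb R$ be measurable and let $S\subset\mathbb Z$. Suppose that a rational function $r$ of degree at most $d$ satisfies $|r|\le\delta$ on $E$ and $|r|\ge1$ on $S$. Then $\|f\|_E\le\delta\|f\|$ for all $f$ in a closed subspace of codimension at most $d$ in $H_S$.*

*Proof.* Write $r=p/q$ in lowest terms. Then $q$ has no zero in $E$ and $p$ has no zero in $S$. The diagonal operator $Me_n=\frac{q(n)}{p(n)}e_n$ on $H_S$ has norm at most $1$. Define a bounded operator $B:H_S\to L^2(E)$ by

$$Bf=(f-r\cdot Mf)|_E .$$

For $n\in S$,

$$Be_n(x)=\frac{\sin\pi x}{q(x)}\cdot\frac{(-1)^n}{\pi p(n)}\cdot\frac{q(x)p(n)-p(x)q(n)}{x-n}.$$

The last numerator vanishes at $x=n$, so the last factor is a polynomial in $x$ of degree less than $d$. Thus every $Be_n$ lies in the span of the $d$ functions $x^j\sin(\pi x)/q(x)$, $0\le j<d$. Since finite-dimensional subspaces of $L^2(E)$ are closed, $B$ has rank at most $d$. Hence $\ker B$ has codimension at most $d$, and for $f\in\ker B$,

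$$\|f\|_E=\|r\cdot Mf\|_E\le\delta\|Mf\|\le\delta\|f\|.\qquad\square$$

We now need a rational function $r$ of low degree such that

$$|r(x)|\le\delta\quad\text{for }|x|\le\theta,\qquad\qquad|r(x)|\ge1\quad\text{for }|x|\ge1,\tag{3}$$

where $x$ is real, $\delta>0$ is small, and $\theta\in(0,1)$ is close to $1$.

**Lemma 3.** *Let $\ell,m\ge1$ be integers and put $t_j=2\cdot4^{-j}$. The function*

$$r(x)=\prod_{j=1}^{\ell}\left(\frac{1-x^2-t_j}{1-x^2+t_j}\right)^{m}$$

*has degree at most $2\ell m$ and satisfies (3) with $\delta=3^{-m}$ and $\theta=1-4^{-\ell}$.*

*Proof.* Put $u=1-x^2$. If $|x|\ge1$, then $u\le0$, so every ratio $|u-t_j|/|u+t_j|$ is at least $1$.

If $|x|\le1-4^{-\ell}$, then $4^{-\ell}\le u\le1$, so every ratio is at most $1$. Moreover $u\in[4^{-j},4^{1-j}]=[t_j/2,\,2t_j]$ for some $j\in\{1,\dots,\ell\}$, and for this $j$ the ratio is at most $\frac13$. $\square$

**Proposition 4.** *If a rational function $r$ of degree at most $d$ satisfies (3), then*

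$$\lambda_k\le\delta^2\quad\text{for }k\ge D/\theta+d+1,\qquad\qquad\lambda_k\ge1-\delta^2\quad\text{for }k\le\theta D-d-1 .$$

*Proof.* Apply Lemma 2 to the function $r(2\theta x/D)$, with $E=I$ and $S=\{n:|n|\ge D/(2\theta)\}$. Fewer than $D/\theta+1$ integers lie outside $S$. So $\|f\|_I\le\delta\|f\|$ on a closed subspace of $H$ of codimension less than $D/\theta+1+d$. Now use (a).

Next apply Lemma 2 to the function $\delta/r(2x/D)$, with $E=\mathbb R\setminus I$ and $S=\{n:|n|\le\theta D/2\}$. This set $S$ has more than $\theta D-1$ elements. So $\|f\|_{\mathbb R\setminus I}\le\delta\|f\|$ on a subspace of dimension greater than $\theta D-1-d$. Now use (b). $\square$

**Proof of (2) with $K=K_0$.** In Lemma 3 take $\ell=\lceil\log_4D\rceil$ and $m=\lceil\log_9(1/\varepsilon)\rceil$. Then

$$\delta^2=9^{-m}\le\varepsilon,\qquad D-\theta D=4^{-\ell}D\le1,\qquad \frac D\theta-D=\frac{D-\theta D}{\theta}\le\frac43 .$$

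Proposition 4 with $d=2\ell m$ gives (2) with $K=2\ell m+3=K_0$. $\square$

## 3. Deduction of Theorem A

By (2), every $k$ with $\varepsilon<\lambda_k<1-\varepsilon$ satisfies $|k-D|<K_0$. It remains to compare constants.

Since $\lceil y\rceil\le2y$ for $y\ge\frac12$, we have $\ell\le\log_2D$ and $m\le\lceil\log_4(1/\varepsilon)\rceil\le\log_2(1/\varepsilon)$. Hence

$$K_0\le5\ell m\le11\,\log D\,\log(1/\varepsilon).$$

Put $Y=\log(\varepsilon^{-1}\log D)$. From $\log D\ge\log2>2^{-2/3}>\varepsilon^{2/3}$ we get $Y>\frac13\log(1/\varepsilon)$. Also $Y>\log(2\log2)>\frac14$, so $Y^\eta\ge\frac12$ for $0<\eta\le\frac12$. Therefore $\log(1/\varepsilon)\le6Y^{1+\eta}$, and

$$K_0\le66\,Y^{1+\eta}\log(D/\varepsilon).$$

This completes the proof of Theorem 1, and so of Theorem A for all $D\ge2$, $\varepsilon\in(0,\frac12)$ and $\eta\in(0,\frac12]$. $\square$

## 4. A complement: the sharp constant on each side

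Proposition 4 accepts any rational function satisfying (3), so we may use the optimal one. We quote the following bound for Zolotarev's problem. It is used only in this section.

**Zolotarev's bound** ([BT], Corollary 3.2, the display following it, and Theorem 3.3). *For $\kappa>1$ and each integer $d\ge1$, there is a rational function $\rho$ of degree at most $d$ such that*

$$|\rho|\le4\exp\Big(-\frac{\pi^2d}{2\log2\kappa}\Big)\ \text{ on }[-\kappa,-1/\kappa],\qquad\quad|\rho|\ge1\ \text{ on }[1/\kappa,\kappa].$$

**Theorem 5.** *Let $D>0$ and $\varepsilon\in(0,\frac12)$, and put $w=\pi^{-2}\log(16/\varepsilon)$. Then (2) holds with*

$$K=K_1:=w\log\big(8e\,(1+D/w)\big)+2 .$$

*Proof.* Put $\theta=D/(D+w)$, $s=\sqrt\theta$ and $\kappa=(1+s)/(1-s)$. Then

$$\kappa=\frac{(1+s)^2}{1-\theta}\le4\,(1+D/w).$$

The Möbius map $\varphi(x)=(x+s)/(x-s)$ has its pole in $(\theta,1)$. It sends $-1,-\theta,\theta,1$ to $1/\kappa,-1/\kappa,-\kappa,\kappa$, respectively. So it maps $[-\theta,\theta]$ onto $[-\kappa,-1/\kappa]$, and $\{|x|\ge1\}$ into $[1/\kappa,\kappa]$.

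Take $d=\lceil w\log2\kappa\rceil$. Then $r=\rho\circ\varphi$ has degree at most $d$ and satisfies (3) with $\delta=4e^{-\pi^2w/2}=\sqrt\varepsilon$. Since $D/\theta=D+w$ and $\theta D\ge D-w$, Proposition 4 gives (2) with $K=w+d+1$. Finally,

$$w+d+1\le w+w\log\big(8(1+D/w)\big)+2=K_1.\qquad\square$$

For fixed $\varepsilon$ and $D\to\infty$,

$$K_1=\frac1{\pi^2}\log\frac{16}{\varepsilon}\,\log D+O_\varepsilon(1).$$

Comparing with (1) at $a=\varepsilon$ and $a=1-\varepsilon$, for small $\varepsilon$, shows that the coefficient $1/\pi^2$ cannot be lowered in either half of (2). By contrast, the count in [KRD] combined with Landau's theorem gives a half-width with coefficient $2/\pi^2$.

Theorem 5 also has the improved logarithm of [Ku], [KD] and [Az], in which $D$ is replaced by $D/\log(1/\varepsilon)$. More precise estimates are known in parts of the range $k>D$; see [Os] and [BK]. I do not know of an earlier bound that has both the sharp coefficient and the improved logarithm, on both sides and for all $D$ and $\varepsilon$.
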